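\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\THH}{\mathsf{THH}}
\newcommand{\TAQ}{\mathsf{TAQ}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Higher $\THH$ of $\fp$ and of group algebras]{A short calculation of
the higher topological Hochschild homology of $\fp$ and of its commutative
group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

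\begin{abstract}
We give a short proof that $\THH^{[n]}_*(\fp)$ is an iterated Tor algebra,
as a Hopf algebra, for every $n\geq 1$ and every prime $p$. It rests on the
observation that $p$th powers vanish in the bar construction of any augmented
graded commutative $\fp$-algebra, and that this forces the bar construction to
be formal. The proof uses no spectral sequence and evaluates no shuffle product.
The same observation determines $\THH^{[n]}_*(\fp[G])$ for every abelian
group $G$.
\end{abstract}
\maketitle

\section{Introduction}

A commutative ring spectrum $R$ can be tensored with any space. Tensoring with
the $n$-sphere gives topological Hochschild homology of order $n$,
$\THH^{[n]}(R)=\Sph^n\otimes R$. This is the topological counterpart of
Teimuraz Pirashvili's higher Hochschild homology $\HH^{[n]}$ \cite{P}.
These spectra stabilize to topological Andr\'e--Quillen homology, and they are
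the building blocks in calculations of iterated $\THH$ \cite{V,Z}.

For the Eilenberg--Mac Lane spectrum of $\fp$, the starting point is Marcel
B\"okstedt's theorem \cite{B} (see \cite{KN} for a published proof):
\begin{equation}\label{eq:bok}
\THH^{[1]}_*(\fp)\cong\fp[\mu],\qquad |\mu|=2.
\end{equation}
Put $B_1=\fp[\mu]$ and $B_{n+1}=\Tor^{B_n}(\fp,\fp)$. Torleif Veen \cite{V}
obtained an isomorphism of Hopf algebras
\begin{equation}\label{eq:main}
\THH^{[n]}_*(\fp)\cong B_n
\end{equation}
for odd $p$ and $n\leq 2p$ by excluding differentials and extensions in a bar
spectral sequence. With a finer study of degrees, Bobkova, Lindenstrauss,
Poirier, Richter and Zakharevich \cite{BLPRZ} reached $n\leq 2p+2$ for odd $p$
and $n\leq3$ for $p=2$, and they calculated $\THH^{[n]}_*(\fp[G])$ for finitely
generated abelian groups $G$ in the same range.

The bounds are known to be unnecessary. Dundas, Lindenstrauss and Richter
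\cite[\S3]{DLR} prove \eqref{eq:main} as an isomorphism of algebras for all $n$
and $p$, and attribute the result to unpublished work of Maria Basterra and
Michael Mandell. Theirs is the simplest proof that we know of. It identifies
$\THH^{[2]}(\fp)$ with a square-zero extension, passes to multisimplicial bar
constructions of simplicial algebras, and then quotes the homology of these from
\cite{BLPRZ}. That calculation treats polynomial, exterior and truncated
polynomial algebras separately, with explicit quasi-isomorphisms whose
multiplicativity is checked by counting and cancelling shuffles
\cite[\S2]{BLPRZ}. For odd $p$, Jiaxi Zha \cite[\S2]{Z} promotes the result to an
isomorphism of Hopf algebras by a further argument with filtered cofree
coalgebras.

\smallskip
We prove \eqref{eq:main}, coproduct included, for all $n$ and $p$
(Theorem \ref{thm:main}). We keep the step $n=2$ of \cite{DLR}. The calculations
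that follow it are replaced by one statement: \emph{the bar construction of every
augmented graded commutative $\fp$-algebra is formal}
(Proposition \ref{prop:formal}). The reason is that $p$th powers vanish already
on chains, while the coproduct prevents any further relation in homology. So
\emph{any} choice of cycles representing a minimal set of generators is a
multiplicative quasi-isomorphism. In particular, the induction never needs to know
what $B_n$ looks like for $n>2$. Apart from foundational facts, which we state
where they are used, the only input is \eqref{eq:bok}, on which the earlier
proofs rely as well.

In Section \ref{sec:groups} we deduce the calculation of
$\THH^{[n]}_*(\fp[G])$ for all $n$ and all abelian groups $G$, without \'etale
descent. We work over $\fp$ throughout, and do not revisit the auxiliary results
of \cite{BLPRZ} over other ground rings.

\section{Comparing the bar construction and its homology in general}
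\label{sec:bar}

We write $k=\fp$, where $p$ is any prime. Algebras are non-negatively graded,
graded commutative $k$-algebras, and elements are homogeneous. An algebra is
\emph{connected} if it is $k$ in degree zero.

Let $A$ be an augmented algebra with augmentation ideal $\bar A$. The normalized
bar construction
$$\B A=\B(k,A,k)=\bigoplus_{r\geq0}(\Sigma\bar A)^{\otimes r}$$
is spanned by elements $[a_1|\cdots|a_r]$ of \emph{length} $r$, bidegree
$(r,\sum|a_i|)$ and degree $r+\sum|a_i|$. It is a connected commutative
differential graded Hopf algebra (see \cite[Chapter X]{ML}). Its product is the
shuffle product, which adds lengths, and its coproduct is
$$\psi[a_1|\cdots|a_r]=\sum_{i=0}^r[a_1|\cdots|a_i]\otimes[a_{i+1}|\cdots|a_r].$$
Its homology is the connected Hopf algebra
$$\T A=\Tor^A(k,k),$$
which we grade by total degree and give the zero differential.

\begin{lem}\label{lem:frob}
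If $z\in\B A$ has positive degree, then $z^p=0$.
\end{lem}

\begin{proof}
We use induction on $|z|$. If both $p$ and $|z|$ are odd, then $z^2=0$.
Otherwise write $\psi(z)=z\otimes1+1\otimes z+\sum z'\otimes z''$ with
$0<|z'|<|z|$. The summands commute with each other, so
$$\psi(z^p)=z^p\otimes1+1\otimes z^p+\sum\pm(z')^p\otimes(z'')^p
=z^p\otimes1+1\otimes z^p.$$
Thus $z^p$ is primitive. Primitive elements have length one, because the component
$(\Sigma\bar A)^{\otimes r}\to\Sigma\bar A\otimes(\Sigma\bar A)^{\otimes(r-1)}$
of $\psi$ is the identity. But all terms of $z^p$ have length at least $p$.
\end{proof}

For an element $x$ of positive degree, set $h(x)=p$ if $|x|$ is even and $h(x)=2$
if $|x|$ is odd. By the lemma and graded commutativity, $z^{h(z)}=0$ for all
$z\in\B A$ of positive degree.

\begin{lem}\label{lem:indep}
Let $K$ be a connected commutative Hopf algebra over $k$, and let
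$(x_i)_{i\in I}$ be elements of $\bar K$ which lift a basis of $\bar K/\bar K^2$.
Then the monomials $\prod_i x_i^{e_i}$ with $0\leq e_i<h(x_i)$, and almost all
$e_i$ zero, are linearly independent.
\end{lem}

\begin{proof}
Suppose not, and take a nontrivial relation of least degree. Let $x$ have maximal
degree among the $x_i$ occurring in it, and write the relation as
$\sum_{e<h(x)}x^ef_e=0$, where the $f_e$ do not involve $x$.

Let $\xi\colon K\to k$ be the linear map which sends $x$ to $1$ and vanishes on
$1$, on $\bar K^2$ and on the other $x_i$. With $\varepsilon$ the augmentation, we
have $\xi(ab)=\xi(a)\varepsilon(b)+\varepsilon(a)\xi(b)$. Since $\psi$ is
multiplicative, $\partial=(\xi\otimes\id)\psi$ is a graded derivation of $K$ of
degree $-|x|$. As $\xi$ vanishes below degree $|x|$, we get
$\partial x_i=\xi(x_i)$ whenever $|x_i|\leq|x|$. Hence $\partial x=1$ and
$\partial f_e=0$, and therefore
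$$\sum_{0<e<h(x)}e\,x^{e-1}f_e=0.$$
Each coefficient $e$ is a unit because $h(x)\leq p$. So this is a nontrivial
relation of smaller degree, a contradiction.
\end{proof}

\begin{prop}\label{prop:formal}
Let $A$ be an augmented algebra, and let $(x_i)_{i\in I}$ lift a basis of the
indecomposables of $\T A$. Then
$$\T A\cong\bigotimes_{i\in I}k[x_i]/x_i^{h(x_i)}$$
as algebras, and there is a quasi-isomorphism $\T A\to\B A$ of augmented
commutative differential graded algebras.
\end{prop}

\begin{proof}
Choose a cycle $z_i$ representing $x_i$. By Lemma \ref{lem:frob}, the assignment
$x_i\mapsto z_i$ defines a map of augmented differential graded algebras
$\bigotimes_i k[x_i]/x_i^{h(x_i)}\to\B A$, where the source has zero
differential. On homology it is surjective because the $x_i$ generate the
connected algebra $\T A$, and it is injective by Lemma \ref{lem:indep}.
\end{proof}

\begin{rem}
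The ingredients of this section are classical, and the proposition may well be
familiar to experts; our point is that it makes the calculations unnecessary.
Lemma \ref{lem:frob} also follows from Cartan's divided powers on $\B A$ \cite{C}.
Our proof is the primitivity argument used for extension problems in
\cite{V,BLPRZ}, applied to chains. Lemma \ref{lem:indep} is the elementary part of
the Hopf--Borel structure theorem \cite[\S7]{MM}. Choosing cycles for generators
is the usual proof that $H$-spaces are rationally formal. Zha \cite[\S2]{Z} lifts
generators from an $E^\infty$-term in a similar way, after deducing the vanishing
of $p$th powers from \cite{DLR}. For related work on iterated bar constructions,
with attention to functoriality, see Touz\'e \cite{T1,T2}.
\end{rem}

\section{Iterated Tors}\label{sec:tors}

\begin{defn}
For $n\geq1$ let $B_n=\T^{n-1}(k[\mu])$, where $\mu$ is primitive of degree $2$.
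For $x$ of degree $0$ let $B'_n=\T^{n-1}(k[x])$ and
$B''_n(m)=\T^{n-1}(k[x]/x^m)$.
\end{defn}

If $|w|$ is even, the free resolution of $k$ given by multiplication by $w$ on
$k[w]$ shows that $\T(k[w])=\Lambda(\epsilon w)$ is exterior on a class of bidegree
$(1,|w|)$. So $B_2$ is $k$ in degrees $0$ and $3$ and is zero otherwise. Each $B_n$
is finite-dimensional in every degree, since $\B$ preserves this property. These
are the only facts about $B_n$ that Section \ref{sec:main} uses.

To make the answer explicit, we recover the usual generators, which go back to
Cartan \cite{C}. The functor $\T$ commutes with tensor products and filtered
colimits, so by Proposition \ref{prop:formal} it is enough to describe
$\T(k[w]/w^m)$. The periodic resolution, whose maps are alternately $w$ and
$w^{m-1}$, gives it a basis with one element in each of the bidegrees
$$j(2,m|w|)\qquad\text{and}\qquad(1,|w|)+j(2,m|w|),\qquad j\geq0.$$
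In Proposition \ref{prop:formal} we may take bihomogeneous generators. Their number
in each bidegree is then determined by these dimensions, by induction on the
degree. Uniqueness of expansions in base $p$ shows that the generators are
\begin{itemize}
\item $\epsilon w$ of bidegree $(1,|w|)$ and $\varphi^iw$ of bidegree
$p^i(2,m|w|)$ for $i\geq0$, if $|w|$ is even;
\item $\rho^iw$ of bidegree $p^i(1,|w|)$ for $i\geq0$, if $|w|$ is odd and $m=2$.
\end{itemize}
Thus $B_n$ has one generator for each word with $n$ letters that is built from
$\mu$ by adding letters on the left according to the rules
$$\mu\rightsquigarrow\epsilon,\qquad \epsilon\rightsquigarrow\rho^i,\qquad
\rho^j\rightsquigarrow\epsilon\text{ or }\varphi^i,\qquad
\varphi^j\rightsquigarrow\epsilon\text{ or }\varphi^i.$$
Words that begin with $\epsilon$ are exterior, words that begin with $\rho^i$ or
$\varphi^i$ have vanishing $p$th power, and there are no other relations. This is
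the description of $B_n$ in \cite[\S3]{BLPRZ}, and those of $B'_n$ and $B''_n(m)$
follow in the same way.

\section{Removing the bounds}\label{sec:main}

We work in the $\infty$-category of commutative (that is, $E_\infty$) ring spectra,
so all smash products and colimits are derived. We use the following foundational
facts \cite[\S\S3.1.3, 3.2.4, 7.1.2, 7.1.3]{L}.
\begin{enumerate}
\item There is a symmetric monoidal functor $H$ from chain complexes over $k$ to
$Hk$-modules, with $\pi_*HC=H_*(C)$, which identifies $Hk$-modules with the
derived $\infty$-category of $k$. In particular, it takes commutative differential
graded algebras to commutative $Hk$-algebras.
\item Pushouts of commutative ring spectra are relative smash products.
\item The free commutative $Hk$-algebra on a module $M$ is
$\bigvee_{r\geq0}(M^{\wedge_{Hk}r})_{h\Sigma_r}$.
\item The Postnikov section $\tau_{\leq m}$ takes connective commutative
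$Hk$-algebras to commutative $Hk$-algebras, and is left adjoint to the inclusion of
those with no homotopy above degree $m$.
\end{enumerate}

For an augmented commutative $Hk$-algebra $R$ let
$$\BB R=Hk\wedge_RHk$$
be its suspension in the category of such algebras. The pinch map of this
suspension,
\begin{equation}\label{eq:pinch}
\BB R\simeq Hk\wedge_RR\wedge_RHk\longrightarrow Hk\wedge_RHk\wedge_RHk
\simeq\BB R\wedge_{Hk}\BB R,
\end{equation}
makes $\pi_*\BB R$ a Hopf algebra. The functor $X\mapsto X\otimes Hk$ from pointed
spaces to augmented commutative $Hk$-algebras preserves pushouts and sends a point
to $Hk$. Hence, as in \cite{V},
\begin{equation}\label{eq:susp}
\THH^{[n+1]}(k)\simeq\BB\,\THH^{[n]}(k),
\end{equation}
and \eqref{eq:pinch} corresponds to the coproduct induced by the pinch map of
$\Sph^{n+1}$.

\begin{prop}\label{prop:step}
Let $A$ be an augmented algebra. Then $\BB HA\simeq H(\T A)$ as augmented
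commutative $Hk$-algebras, and $\pi_*\BB HA\cong\T A$ as Hopf algebras.
\end{prop}

\begin{proof}
Let $P=\B(k,A,A)$ and $Q=\B(A,A,k)$ be the normalized bar resolutions of $k$. With
the shuffle product they are commutative differential graded $A$-algebras, and
their augmentations to $k$ are quasi-isomorphisms. They are free resolutions, so
$P\otimes_A-$ and $-\otimes_AQ$ calculate derived tensor products. This gives
equivalences of augmented commutative $Hk$-algebras
$$\BB HA\simeq HP\wedge_{HA}Hk\simeq H(P\otimes_Ak)=H(\B A)\simeq H(\T A),$$
the last of which is Proposition \ref{prop:formal}.

It remains to recall why \eqref{eq:pinch} induces the usual coproduct on
$H_*(\B A)$. It is modelled by the map
$c\colon P\otimes_AA\otimes_AQ\to P\otimes_Ak\otimes_AQ=\B A\otimes\B A$
which augments the middle factor. Define $\delta\colon\B A\to P\otimes_AQ$ by
$$\delta[a_1|\cdots|a_r]=\sum_{i=0}^r[a_1|\cdots|a_i]\,1\,[a_{i+1}|\cdots|a_r].$$
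This is a chain map, since the two boundary terms in which $a_i$ moves to the
middle have opposite signs. It is a section of both quasi-isomorphisms
$P\otimes_AQ\to P\otimes_Ak=\B A$ and $P\otimes_AQ\to k\otimes_AQ=\B A$. So these
two agree on homology, and \eqref{eq:pinch} induces the same map as
$c\delta=\psi$.
\end{proof}

To start the induction we use the Postnikov argument of
\cite[Proposition 2.1]{DLR}, where the statement over $\fp$ is credited to Mandell.

\begin{lem}\label{lem:two}
There is an equivalence $\THH^{[2]}(k)\simeq HB_2$ of augmented commutative
$Hk$-algebras.
\end{lem}

\begin{proof}
Let $R=\THH^{[1]}(k)$. By \eqref{eq:bok}, multiplication by $\mu$ gives a cofiber
sequence of $R$-modules $\Sigma^2R\to R\to Hk$. Applying $Hk\wedge_R-$ yields a
cofiber sequence $\Sigma^2Hk\to Hk\to\THH^{[2]}(k)$. So the homotopy of
$\THH^{[2]}(k)$, like that of $HB_2$, is $k$ in degrees $0$ and $3$ and zero
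otherwise.

Let $C$ be any commutative $Hk$-algebra with these homotopy groups, and let $F$ be
the free commutative $Hk$-algebra on $\Sigma^3Hk$. A generator of $\pi_3C$ gives a
map $F\to C$. The summands of $F$ with $r\geq2$ have no homotopy below degree $6$,
so the induced map $\tau_{\leq3}F\to C$ is an equivalence. Hence
$\THH^{[2]}(k)\simeq\tau_{\leq3}F\simeq HB_2$. An augmentation of $C$ factors
through the initial algebra $\tau_{\leq0}C\simeq Hk$. It is therefore unique up to
contractible choice, and the equivalences respect augmentations.
\end{proof}

\begin{thm}\label{thm:main}
For every prime $p$ and every $n\geq1$ there is an isomorphism of
$\fp$-Hopf algebras
$$\THH^{[n]}_*(\fp)\cong B_n.$$
For $n\geq2$ we have $\THH^{[n]}(\fp)\simeq HB_n$ as augmented commutative
$H\fp$-algebras, and Veen's spectral sequence
$$E^2_{r,s}=\Tor_{r,s}^{\THH^{[n-1]}_*(\fp)}(\fp,\fp)\Longrightarrow
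\THH^{[n]}_{r+s}(\fp)$$
collapses at $E^2$.
\end{thm}

\begin{proof}
For $n=1$ and $n=2$ use \eqref{eq:bok} and Lemma \ref{lem:two}; in both cases the
algebra generator is primitive for degree reasons. If $\THH^{[n]}(k)\simeq HB_n$,
then \eqref{eq:susp} and Proposition \ref{prop:step} give
$$\THH^{[n+1]}(k)\simeq\BB HB_n\simeq HB_{n+1}$$
and an isomorphism of Hopf algebras
$\THH^{[n+1]}_*(k)\cong\pi_*\BB HB_n\cong B_{n+1}$.

It follows that the $E^2$-term and the abutment of the spectral sequence are both
isomorphic to $B_n$. They have the same finite dimension in each total degree, so
all differentials vanish.
\end{proof}

\begin{rem}
The stable class of \cite[\S5]{BLPRZ} can be read off as well. The lowest positive
degree in which $B_n$ is nonzero is $n+1$, so a nonzero class $z$ of that degree is
indecomposable, and $[z]\neq0$ in $\Tor_1^{B_n}(k,k)$. Veen \cite{V} shows that the
stabilization $\sigma z\in\THH^{[n+1]}_{n+2}(k)$ is represented by $[z]$ in the
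spectral sequence. By the collapse, $\sigma z\neq0$. Inductively, $\mu$ has nonzero
image in $\TAQ_1(\fp)=\varinjlim_n\THH^{[n]}_{n+1}(\fp)$ for every $p$.
\end{rem}

\section{Group algebras of abelian groups}\label{sec:groups}

Let $L$ be an ungraded commutative $k$-algebra, and write $X\otimes_{Hk}HL$ for the
tensor with a space $X$ in commutative $Hk$-algebras. Since $H$ is symmetric
monoidal, $\HH^{[n]}_*(L)=\pi_*(\Sph^n\otimes_{Hk}HL)$. The next proof uses the
standard shearing isomorphism of a Hopf algebra. For $k[x]$ and $k[x]/x^{p^\ell}$
this is, up to sign, B\"okstedt's change of variables used in \cite[\S8]{BLPRZ}.

\begin{prop}\label{prop:hopf}
If $L$ is a commutative Hopf algebra over $k$, concentrated in degree zero, then
$\HH^{[n]}_*(L)\cong L\otimes\T^nL$ as algebras for all $n\geq1$.
\end{prop}

\begin{proof}
As in \eqref{eq:susp}, $\Sph^n\otimes_{Hk}HL$ is the $n$-fold suspension of
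$\Sph^0\otimes_{Hk}HL=H(L\otimes L)$ in augmented commutative $HL$-algebras. Here
$L$ acts on the first factor and the augmentation is the multiplication. The
$L$-algebra automorphism $a\otimes b\mapsto(a\otimes1)\psi(b)$ of $L\otimes L$
turns this augmentation into $\id\otimes\varepsilon$. Thus $H(L\otimes L)$ is the
base change to $HL$ of the augmented $Hk$-algebra $HL$. Base change preserves
pushouts, so $n$ applications of Proposition \ref{prop:step} give
\[
\Sph^n\otimes_{Hk}HL\simeq HL\wedge_{Hk}\BB^nHL\simeq H(L\otimes\T^nL).\qedhere
\]
\end{proof}

Taking $x$ to be primitive, we obtain $\HH^{[n]}_*(k[x])\cong k[x]\otimes B'_{n+1}$
and $\HH^{[n]}_*(k[x]/x^{p^\ell})\cong k[x]/x^{p^\ell}\otimes B''_{n+1}(p^\ell)$.
For group algebras we combine the proposition with the splitting argument of
\cite[\S6]{BLPRZ}, which we include.

\begin{thm}\label{thm:groups}
Let $G$ be an abelian group, $A$ an ungraded commutative $\fp$-algebra and
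$n\geq1$. There are isomorphisms of algebras
\begin{align*}
\THH^{[n]}_*(A[G])&\cong\THH^{[n]}_*(A)\otimes\HH^{[n]}_*(\fp[G]),\\
\THH^{[n]}_*(\fp[G])&\cong B_n\otimes\fp[G]\otimes\T^n(\fp[G]).
\end{align*}
If $G=\Z^r\times C_{p^{i_1}}\times\dots\times C_{p^{i_a}}\times G'$, with $G'$
finite of order prime to $p$, then
$$\THH^{[n]}_*(\fp[G])\cong B_n\otimes\fp[G]\otimes(B'_{n+1})^{\otimes r}\otimes
\bigotimes_{s=1}^aB''_{n+1}(p^{i_s}).$$
\end{thm}

\begin{proof}
We have $H(A[G])\simeq HA\wedge\Sigma^\infty_+G$ as commutative ring spectra.
Tensoring with $\Sph^n$ commutes with coproducts and with base change, so
$$\THH^{[n]}(A[G])\simeq\THH^{[n]}(A)\wedge(\Sph^n\otimes\Sigma^\infty_+G)
\simeq\THH^{[n]}(A)\wedge_{Hk}\bigl(\Sph^n\otimes_{Hk}H(k[G])\bigr).$$
The K\"unneth formula gives the first isomorphism. The second then follows from
Theorem \ref{thm:main} and Proposition \ref{prop:hopf}.

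Since $\T$ preserves tensor products, the last claim can be checked on the factors
of $G$. The resolution of $k$ given by multiplication by $t-1$ on
$k[\Z]=k[t^{\pm1}]$ shows that $\T(k[\Z])$ is exterior on a class of degree one, as
is $\T(k[x])$. If $t$ generates $C_{p^i}$, then $x=t-1$ identifies $k[C_{p^i}]$
with $k[x]/x^{p^i}$ as an augmented algebra. Finally, $k$ is projective over
$k[G']$, so $\T(k[G'])=k$.
\end{proof}

\end{document}
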